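\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vN}{\operatorname{vN}}
\newcommand{\rank}{\operatorname{rank}}

\title[The free field: a short proof]{The free field: a short proof of its realization by operators of maximal free entropy dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
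\keywords{free field, inner rank, free entropy dimension, affiliated operators, Atiyah property}
\subjclass[2020]{46L54, 16K40}

\begin{document}

\begin{abstract}
Mai, Speicher and Yin proved that, at a selfadjoint tuple of maximal free entropy dimension, every full matrix of noncommutative polynomials and every non-zero noncommutative rational function evaluates to an invertible affiliated operator. We give a short proof of this theorem, together with the equality of inner and analytic rank. Its analytic half is one identity for conditional expectations, in the spirit of Connes and Shlyakhtenko. Its algebraic half constructs a rank factorization of an arbitrary polynomial matrix by repeatedly choosing a column of least degree. The rank equality is obtained without noncommutative derivatives, linearization, homological algebra or structure theory of the free algebra.
\end{abstract}

\maketitle

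\tableofcontents

\section{Introduction}

Over the past decade, free probability has uncovered a close link between two ways in which selfadjoint operators $X=(X_1,\dots,X_n)$ in a finite von Neumann algebra can be generic:
\begin{itemize}
\item analytically, in that their non-microstates free entropy dimension $\delta^*(X)$ takes the largest possible value $n$;
\item algebraically, in that they behave like formal non-commuting variables $x_1,\dots,x_n$.
\end{itemize}
The papers \cite{CS16,MSW17} showed that $\delta^*(X)=n$ prevents non-zero polynomials in $X$ from having a kernel. Mai, Speicher and Yin \cite[Theorem 1.1]{MSY18} extended this to matrices of polynomials and to the free field, the skew field of noncommutative rational functions of Amitsur \cite{Ami66} and Cohn \cite{Coh06}. We state their theorem together with the rank formula that they derived along with it.

\begin{theorem}[Mai, Speicher, Yin]\label{thm:main}
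Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\A$ be its algebra of affiliated operators. Let $X=(X_1,\dots,X_n)$ be a tuple of selfadjoint elements of $\M$ with $\delta^*(X)=n$.
\begin{enumerate}
\item For every $P\in M_N(\C\langle x_1,\dots,x_n\rangle)$, the rank of $P(X)$ equals the inner rank of $P$. In particular, if $P$ is full, then $P(X)$ is invertible in $M_N(\A)$.
\item Evaluation at $X$ extends to a homomorphism from the free field into $\A$. For every rational function $r\neq0$, the operator $r(X)$ is invertible in $\A$; hence it is non-zero and is not a zero divisor.
\end{enumerate}
\end{theorem}

This is an analogue of Linnell's theorem on free groups \cite{Lin93}. Part (i) contains the strong Atiyah property of \cite{SS15}, which asks that all these ranks be integers.

We know of three earlier routes to Theorem \ref{thm:main}. The original one \cite{MSY18} treats linear matrices first, combining matricial versions of Dabrowski's estimates \cite{Dab10} with Cohn's theorems on zero blocks and full minors. It then passes by linearization to rational functions, and from these to general matrices. The second \cite{MSY23} also goes through linear matrices, Cohn's theory and linearization. It takes its analytic input from the inequality $\delta^*\leq\Delta$ of Connes and Shlyakhtenko \cite{CS05}, by which $\sum_j[T_j,X_j]=0$ has no non-trivial solution in finite rank operators. The third, due to Jaikin-Zapirain \cite{Jai20}, starts from the same commutator condition and applies a homological criterion for a regular Sylvester rank function to be the inner rank (see also \cite{JS24}). It uses $\operatorname{Tor}$ with coefficients in a von Neumann regular ring, and Cohn's theorem that submodules of free modules over the free algebra are free. Recent developments include an extension to meromorphic functions \cite{AMST26}, again by way of linear pencils, and rationality criteria built on the theorem \cite{Yin26}.

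The proof given here constructs a factorization of $P$ directly. Consider the module of all polynomial columns $g$ such that the image of $g(X)$ lies in the closed image of $P(X)$. Choose generators $g_1,g_2,\dots$ of this module one at a time, each of least possible degree. A telescoping sum turns any linear relation among the $g_i(X)$, with coefficients in $\M$, into a solution of the commutator equation; this solution must vanish, which contradicts the minimality of the degrees. So there are at most $\rank P(X)$ generators, and $P$ factors through them.

Several ingredients are borrowed. Theorem \ref{thm:injective} is a special case of \cite[Lemma 4.1 and Theorem 4.4]{CS05}, and the idea of testing the commutator equation against the conditional expectations of a semicircular perturbation belongs to that paper. The case we need has a proof of a few lines, which we give in full. The commutator equation was applied to zero divisors in \cite{CS16} and to matrices in \cite{MSY23}. Our algebraic step is closest to \cite{Jai20}, which also works with modules of relations, and generators of least degree are familiar from Cohn's weak algorithm \cite[Chapter 2]{Coh06}. What we add is Lemma \ref{lem:independent}, where the least degree argument is carried out with operator coefficients. This one lemma takes the place of the theory of linear matrices in the first two routes, and of both the homological criterion and the freeness theorem in the third.

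Besides basic facts on finite von Neumann algebras and free entropy, we quote only Voiculescu's formula \eqref{eq:Fisher} and, for part (ii), Cohn's description of the free field as a localization.

Section \ref{sec:rank} recalls the two notions of rank. Section \ref{sec:analysis} contains the analytic step and Section \ref{sec:matrices} the algebraic one. In Section \ref{sec:rational} we turn to rational functions and conclude.

\section{Inner rank and analytic rank of matrices}\label{sec:rank}

Throughout, $(\M,\tau)$ and $\A$ are as in Theorem \ref{thm:main}, and $\cR:=\C\langle x_1,\dots,x_n\rangle$. Tensor products are algebraic and taken over $\C$. Elements of $\cR^N$ and $\M^N$ are columns.

\begin{definition}
The \emph{inner rank} $\rho(P)$ of $P\in M_N(\cR)$ is the least $k\geq0$ for which $P=GH$ with $G\in M_{N,k}(\cR)$ and $H\in M_{k,N}(\cR)$. The matrix $P$ is \emph{full} if $\rho(P)=N$.
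\end{definition}

A matrix $B\in M_{N,k}(\M)$ is an operator from $L^2(\M)^k$ to $L^2(\M)^N$. In its polar decomposition $B=U|B|$, the entries of $U$ lie in the von Neumann algebra generated by those of $B$. The projection onto the closed image of $B$ is $UU^*$, and the projection onto its kernel is $\one_k-U^*U$.

\begin{definition}
The (analytic) \emph{rank} of $B$ is
\[
\rank B:=(\Tr_N\otimes\tau)(UU^*)=(\Tr_k\otimes\tau)(U^*U),
\]
where $\Tr$ is the unnormalized matrix trace.
\end{definition}

The rank is monotone in the closed image, and it does not change when $\M$ is replaced by a von Neumann subalgebra containing the entries of $B$. We record three more standard properties.

\begin{lemma}\label{lem:rank}
Let $B\in M_{N,k}(\M)$.
\begin{enumerate}
\item We have $\rank B\leq k$, with equality if $Bb\neq0$ for all non-zero $b\in\M^k$.
\item If $k=N=\rank B$, then $B$ is invertible in $M_N(\A)$.
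\item For all $P\in M_N(\cR)$ and $X\in\M^n$ we have $\rank P(X)\leq\rho(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $U^*U\leq\one_k$ and that $B$ annihilates every column of $\one_k-U^*U$. In (ii), faithfulness of $\tau$ makes $U$ unitary and $|B|$ injective. So $|B|^{-1}U^*$ is an inverse of $B$ in the algebra of operators affiliated to $M_N(\M)$, which is $M_N(\A)$. For (iii), a factorization $P=GH$ puts the image of $P(X)$ inside that of $G(X)$, and (i) applies to $G(X)$.
\end{proof}

\section{Free entropy dimension and commutators}\label{sec:analysis}

In this section we extract from $\delta^*(X)=n$ the only property of $X$ that will be needed later.

\subsection{The commutator map}

Fix $X\in\M^n$. We regard $\M$, and likewise $\M^N$, as a right $\cR$-module by $a\cdot f:=af(X)$.

\begin{definition}
For a right $\cR$-module $V$, let $\beta_V:(V\otimes\M)^n\to V\otimes\M$ be the linear map given by
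\[
\beta_V(v_1\otimes b_1,\dots,v_n\otimes b_n):=\sum_{j=1}^n\big(v_jx_j\otimes b_j-v_j\otimes X_jb_j\big).
\]
\end{definition}

\begin{theorem}[cf.\ \cite{CS05}]\label{thm:injective}
Suppose that $X_1,\dots,X_n$ are selfadjoint, generate $\M$, and satisfy $\delta^*(X)=n$. Then $\beta_\M$ is injective.
\end{theorem}

These hypotheses are in force for the rest of the section.

\subsection{Semicircular perturbations}

Let $S_1,\dots,S_n$ be a standard free semicircular family, free from $\M$, in a larger tracial von Neumann algebra. For $t>0$ put $X^t_j:=X_j+\sqrt t\,S_j$, and let $\E_t$ be the trace-preserving conditional expectation onto $\vN(X^t_1,\dots,X^t_n)$. By \cite[Corollary 3.9]{Voi98}, the conjugate variables of $X^t$ are $t^{-1/2}\E_t[S_j]$. The free Fisher information $\Phi^*$ therefore satisfies
\begin{equation}\label{eq:Fisher}
t\,\Phi^*(X^t)=\sum_{j=1}^n\|\E_t[S_j]\|_2^2\leq n.
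\end{equation}
The non-microstates free entropy and its dimension are defined by
\begin{align*}
\chi^*(X)&:=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi^*(X^t)\Big)\,dt+\frac n2\log(2\pi e),\\
\delta^*(X)&:=n-\liminf_{\varepsilon\searrow0}\frac{\chi^*(X^\varepsilon)}{\log\sqrt\varepsilon},
\end{align*}
and $\chi^*$ never takes the value $+\infty$ \cite[Proposition 7.2]{Voi98}.

As observed in \cite[Lemma 4.1]{CS05}, the assumption $\delta^*(X)=n$ implies
\begin{equation}\label{eq:liminf}
\liminf_{t\searrow0}\,t\,\Phi^*(X^t)=0.
\end{equation}
Indeed, suppose that $t\,\Phi^*(X^t)\geq c>0$ on an interval $(0,s]$. Variances of free semicircular perturbations add, so the definition of $\chi^*$ gives, for $0<\varepsilon<s$,
\[
\chi^*(X^\varepsilon)=\chi^*(X^s)-\frac12\int_\varepsilon^s\Phi^*(X^t)\,dt\leq\chi^*(X^s)-c\log\sqrt s+c\log\sqrt\varepsilon .
\]
Dividing by $\log\sqrt\varepsilon$, which tends to $-\infty$, we get $\delta^*(X)\leq n-c$, a contradiction.

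\begin{lemma}\label{lem:limits}
There is a sequence of values $t\searrow0$ along which
\[
\E_t[b]\to b\qquad\text{and}\qquad\E_t[S_jb]\to0
\]
in $\|\cdot\|_2$, for all $b\in\M$ and $j=1,\dots,n$.
\end{lemma}

\begin{proof}
Since $\E_t$ is an orthogonal projection in $L^2$, every $f\in\cR$ satisfies
\[
\|b-\E_t[b]\|_2\leq\|b-f(X^t)\|_2\longrightarrow\|b-f(X)\|_2\qquad(t\searrow0).
\]
The elements $f(X)$ are dense in $L^2(\M)$, so the first limit follows. By \eqref{eq:Fisher} and \eqref{eq:liminf}, there is a sequence along which $\|\E_t[S_j]\|_2\to0$ for all $j$. Splitting $b=\E_t[b]+(b-\E_t[b])$, we obtain along this sequence
\[
\|\E_t[S_jb]\|_2\leq\|\E_t[S_j]\|_2\,\|b\|+\|S_j\|\,\|b-\E_t[b]\|_2\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Injectivity of the commutator map}

\begin{proof}[Proof of Theorem \ref{thm:injective}]
Let $\beta_\M(T_1,\dots,T_n)=0$, and write $T_j=\sum_la_{jl}\otimes b_{jl}$ as finite sums. Applying the linear map $a\otimes b\mapsto a\,\E_t[b]$ gives
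\[
\sum_{j,l}a_{jl}\big(X_j\E_t[b_{jl}]-\E_t[X_jb_{jl}]\big)=0.
\]
Substitute $X_j=X_j^t-\sqrt t\,S_j$. The terms with $X^t_j$ cancel, because $X_j^t\E_t[b]=\E_t[X_j^tb]$. After division by $\sqrt t$ we are left with
\[
\sum_{j,l}a_{jl}S_j\E_t[b_{jl}]=\sum_{j,l}a_{jl}\E_t[S_jb_{jl}].
\]
Lemma \ref{lem:limits} now yields $\sum_{j,l}a_{jl}S_jb_{jl}=0$. By freeness,
\[
\tau\big((a'S_ib')^*\,aS_jb\big)=\delta_{ij}\,\tau(a'^*a)\,\tau(b'^*b)\qquad\text{for $a,b,a',b'\in\M$}.
\]
Hence $0=\|\sum_{j,l}a_{jl}S_jb_{jl}\|_2^2=\sum_j\|T_j\|_2^2$, with the last norms taken in the Hilbert space tensor square of $L^2(\M)$. Thus every $T_j$ is zero.
\end{proof}

\section{Regularity of matrices with polynomial entries}\label{sec:matrices}

We now pass from the commutator map to the rank formula. Free probability plays no further role, and the $X_j$ need not be selfadjoint.

\begin{theorem}\label{thm:rank}
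Let $X\in\M^n$ be such that $\beta_\M$ is injective. Then $\rank P(X)=\rho(P)$ for every $P\in M_N(\cR)$.
\end{theorem}

The proof rests on the next lemma. The degree of a column is the largest degree of its entries, with $\deg0=-\infty$. We write $\cR^N_{<d}$ for the space of columns of degree less than $d$.

\begin{lemma}\label{lem:independent}
Suppose that $\beta_\M$ is injective. Let $q\in M_N(\M)$, and let $K$ be the kernel of the right $\cR$-module homomorphism
\[
\phi:\ \cR^N\to\M^N,\qquad g\mapsto q\,g(X).
\]
Let $g_1,\dots,g_k$ be such that each $g_i$ is an element of least degree in $K\setminus K_{i-1}$, where $K_0:=\{0\}$ and $K_i:=g_1\cR+\dots+g_i\cR$. If $b_1,\dots,b_k\in\M$ satisfy $\sum_ig_i(X)b_i=0$, then all $b_i$ are zero.
\end{lemma}

\begin{proof}
Suppose not. After shortening the list we may assume that $b_k\neq0$. Put $d:=\deg g_k$. The choice of the $g_i$ gives
\begin{equation}\label{eq:minimal}
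\deg g_i\leq d\quad\text{for all $i\leq k$},\qquad\text{and}\qquad K\cap\cR^N_{<d}\subseteq K_{k-1}.
\end{equation}

Take $e\in\C^N$, $b\in\M$ and a word $w=x_{j_1}\cdots x_{j_m}$ with $m\leq d$. Moving the letters of $w$ across the tensor sign one at a time, we find
\[
ew\otimes b-e\otimes w(X)b=\sum_{s=1}^m\big(v_sx_{j_s}\otimes c_s-v_s\otimes X_{j_s}c_s\big),
\]
where $v_s:=ex_{j_1}\cdots x_{j_{s-1}}\in\cR^N_{<d}$ and $c_s:=X_{j_{s+1}}\cdots X_{j_m}b$. Identify $\M^N$ with the subspace $\C^N\otimes\M$ of $\cR^N\otimes\M$. By linearity, whenever $\deg g\leq d$, the difference $g\otimes b-g(X)b$ lies in the image of $(\cR^N_{<d}\otimes\M)^n$ under $\beta_{\cR^N}$. Since $\sum_ig_i(X)b_i=0$, it follows that
\begin{equation}\label{eq:boundary}
\sum_{i=1}^kg_i\otimes b_i=\beta_{\cR^N}(T_1,\dots,T_n)\qquad\text{for some $T_j\in\cR^N_{<d}\otimes\M$}.
\end{equation}

Apply $\phi\otimes\id$ to \eqref{eq:boundary}. As $\phi$ is a module homomorphism that annihilates each $g_i$, we get
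\[
0=\beta_{\M^N}\big((\phi\otimes\id)T_1,\dots,(\phi\otimes\id)T_n\big).
\]
The map $\beta_{\M^N}$ is a direct sum of $N$ copies of $\beta_\M$, so $(\phi\otimes\id)T_j=0$ for all $j$. Tensoring over $\C$ preserves kernels, and therefore, by \eqref{eq:minimal},
\[
T_j\in(K\cap\cR^N_{<d})\otimes\M\subseteq K_{k-1}\otimes\M.
\]
Since $K_{k-1}$ is a submodule, the right hand side of \eqref{eq:boundary} lies in $K_{k-1}\otimes\M$. So do the terms with $i<k$ on the left. Hence $g_k\otimes b_k\in K_{k-1}\otimes\M$, which is impossible because $g_k\notin K_{k-1}$ and $b_k\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $q\in M_N(\M)$ be the projection onto the orthogonal complement of the image of $P(X)$, and let $K$ be as in Lemma \ref{lem:independent}. Since $qP(X)=0$, the columns of $P$ belong to $K$.

Choose $g_1,g_2,\dots$ as in the lemma for as long as they fail to generate $K$. After $k$ steps, form $G:=(g_1\ \cdots\ g_k)\in M_{N,k}(\cR)$. Lemmas \ref{lem:independent} and \ref{lem:rank}(i) show that $\rank G(X)=k$. Moreover $qG(X)=0$, so the image of $G(X)$ lies in the closed image of $P(X)$. Thus
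\[
k\leq\rank P(X)\leq N.
\]
The process therefore stops, at some $k\leq\rank P(X)$ with $K=g_1\cR+\dots+g_k\cR$. Expressing the columns of $P$ in these generators gives $P=GH$ with $H\in M_{k,N}(\cR)$. Hence $\rho(P)\leq k\leq\rank P(X)$. The opposite inequality is Lemma \ref{lem:rank}(iii).
\end{proof}

\section{Evaluation of noncommutative rational functions}\label{sec:rational}

It remains to recall what the free field $\F$ is. It is a skew field containing $\cR$, and it is the universal localization of $\cR$ at the full square matrices \cite[Theorem 7.5.13 and Corollary 7.5.14]{Coh06}. This means that all full matrices are invertible over $\F$, and that any unital ring homomorphism from $\cR$ which makes all full matrices invertible extends uniquely to $\F$. A non-full matrix cannot be invertible over a skew field, so fullness is the same as invertibility over $\F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
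Theorems \ref{thm:injective} and \ref{thm:rank}, applied in $\vN(X_1,\dots,X_n)$, give $\rank P(X)=\rho(P)$. The rank is the same when computed in $\M$. If $P$ is full, then $P(X)$ is invertible in $M_N(\A)$ by Lemma \ref{lem:rank}(ii). This proves (i).

By (i) and the universal property, evaluation at $X$ extends to a unital homomorphism $\Ev_X:\F\to\A$, and we put $r(X):=\Ev_X(r)$. If $r\neq0$, then $\Ev_X(r^{-1})$ is a two-sided inverse of $r(X)$. This proves (ii).
\end{proof}

\begin{remark}
In \cite{MSY18}, $r(X)$ is defined as $uA(X)^{-1}v$, where $r=uA^{-1}v$ with a full linear matrix $A$, a scalar row $u$ and a scalar column $v$. Since $\Ev_X$ is a homomorphism, every such representation can be evaluated at $X$ and gives $\Ev_X(r)$. The two definitions thus agree.
\end{remark}

\begin{remark}
The proof also covers the weaker hypotheses considered in the literature.
\begin{enumerate}
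\item The assumption $\delta^*(X)=n$ entered only through \eqref{eq:liminf}. The latter is the condition $\delta^\bigstar(X)=n$ under which \cite{MSY18} works.
\item Let $X\in\M^n$ be any tuple, selfadjoint or not, such that $\sum_j[T_j,X_j]=0$ has only the trivial solution in finite rank operators on $L^2(\M)$. This is the condition $\Delta(X)=n$ of \cite{MSY23}. Sending $a\otimes b$ to the operator $\xi\mapsto\tau(a\xi)b$ embeds $\M\otimes\M$ into the finite rank operators and turns $\beta_\M(T_1,\dots,T_n)$ into $\sum_j[T_j,X_j]$. So $\beta_\M$ is injective, and both conclusions of Theorem \ref{thm:main} follow from Theorem \ref{thm:rank} as above.
\end{enumerate}
\end{remark}

\begin{thebibliography}{AMST26}

\bibitem[Ami66]{Ami66}
S.~A. Amitsur, \emph{Rational identities and applications to algebra and geometry}, J. Algebra \textbf{3} (1966), 304--359.

\bibitem[AMST26]{AMST26}
M.~L. Augat, R.~T.~W. Martin, E.~Shamovich, and M.~Tornes, \emph{Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras}, arXiv:2610.21004 (2026).

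\bibitem[Coh06]{Coh06}
P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, New Mathematical Monographs, vol.~3, Cambridge University Press, 2006.

\bibitem[CS05]{CS05}
A.~Connes and D.~Shlyakhtenko, \emph{$L^2$-homology for von Neumann algebras}, J. Reine Angew. Math. \textbf{586} (2005), 125--168.

\bibitem[CS16]{CS16}
I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016), 2274--2292.

\bibitem[Dab10]{Dab10}
Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

\bibitem[Jai20]{Jai20}
A.~Jaikin-Zapirain, \emph{An explicit construction of the universal division ring of fractions of $E\langle\langle x_1,\ldots,x_d\rangle\rangle$}, J. Comb. Algebra \textbf{4} (2020), 369--395.

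\bibitem[JS24]{JS24}
A.~Jaikin-Zapirain and H.~Souza, \emph{Sylvester domains and pro-$p$ groups}, arXiv:2402.14130 (2024); Doc. Math., DOI 10.4171/DM/1034.

\bibitem[Lin93]{Lin93}
P.~A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

\bibitem[MSW17]{MSW17}
T.~Mai, R.~Speicher, and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107.

\bibitem[MSY18]{MSY18}
T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: zero divisors, Atiyah property and realizations via unbounded operators}, arXiv:1805.04150 (2018).

\bibitem[MSY23]{MSY23}
T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023), 110016; arXiv:1905.08187.

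\bibitem[SS15]{SS15}
D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\bibitem[Voi98]{Voi98}
D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory. V. Noncommutative Hilbert transforms}, Invent. Math. \textbf{132} (1998), 189--227.

\bibitem[Yin26]{Yin26}
S.~Yin, \emph{Rationality criteria of affiliated operators}, arXiv:2611.39381 (2026).

\end{thebibliography}

\end{document}
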